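\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{pf}{\begin{trivlist}\item{\bf Proof:\;}}{\hfill$\Box$\end{trivlist}}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
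\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\beps}{\boldsymbol{\epsilon}}

\title{On the Generic Linear Convergence of Fienup Methods for Regularized Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fienup methods estimate a signal from magnitude measurements by alternating between the data and a prior. Their signal estimates are known to converge when the prior is convex and semi-algebraic. For nonconvex priors, and for linear rates, existing guarantees rely on regularity conditions that are hard to check in advance. We show that no such condition is needed for generic data. For any semi-algebraic prior, convex or not, and all magnitudes outside a lower dimensional set, the estimates converge from every initial point and under every tie-breaking rule. If the prior is piecewise linear-quadratic, as are the support, positivity, $\ell_1$ and $\ell_0$ priors, then the convergence is linear, with a ratio that does not depend on the initial point. The measurement matrix only needs to be injective. Explicit Fourier examples show that neither genericity nor the assumptions on the prior can be dropped.
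\end{abstract}

\section{Introduction}

Phase retrieval is the problem of estimating a signal from the magnitudes of linear measurements, most often its Fourier coefficients. The classical algorithms, due to Gerchberg and Saxton \cite{GS} and Fienup \cite{Fienup}, impose the measured magnitudes and the prior knowledge in turn; see \cite{BCL} for their interpretation as projection methods. The error decreases at each step. It is much less clear whether the estimates themselves converge, and at what speed.

Pauwels, Beck, Eldar and Sabach \cite{PBES} proved that, for Fourier measurements and a convex semi-algebraic prior, the sequence of estimates has finite length and hence converges. Their theorem gives no rate, and it excludes the $\ell_0$ prior. Later work treats nonconvex priors under geometric conditions at the limit \cite{Noll,ZhuLi}, and gives local linear rates under a metric subregularity assumption \cite{LTT,TSLV}. That assumption has been described as unverifiable in phase retrieval \cite{TSV}.

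Our main contribution is to replace all of these conditions by genericity of the measured magnitudes. This holds with probability one when the magnitudes are positive and the noise has a density. For generic magnitudes we prove two statements about the unmodified algorithm, with arbitrary initialization and arbitrary tie-breaking. First, the estimates have uniformly bounded length for every semi-algebraic, or more generally definable, prior. Convexity plays no role. Second, they converge linearly for every piecewise linear-quadratic prior. This covers error reduction with support and positivity constraints, and the algorithms AM L1 and AM L0 of \cite{PBES}. To our knowledge, the rate is new even for a support constraint alone.

The proof separates phases from magnitudes. The decrease of the objective controls the motion of the phases for any data, but it does not control the magnitudes of the estimates. These magnitudes, however, are the derivatives of the objective with respect to the data. For generic data, such derivatives are bounded in terms of the phase residual. This bound gives convergence. It also reduces the fixed point equations to a linear system when the prior is piecewise linear-quadratic, which gives the rate.

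It is natural to ask for the same conclusions for all data, or for all convex priors. We show that both extensions are false. In particular, the theorem of \cite{PBES} fails if either convexity or semi-algebraicity is simply deleted from it.

Section \ref{sec:problem} states the problem, reviews earlier results and collects our tools. Section \ref{sec:bounds} develops the error bounds on which the analysis rests. The main theorem is stated in Section \ref{sec:convergence}, and the counterexamples are in Section \ref{sec:examples}.

\section{Problem Formulation and Mathematical Background}\label{sec:problem}

\subsection{Notation}
Vectors are in boldface, and $\bx[j]$ is the $j$-th entry of $\bx$. The modulus $|\cdot|$, the product $\odot$ and division of vectors act entrywise. We regard $\CC^m$ as a real Euclidean space, with $\langle\bz,\bw\rangle=\Re\sum_j\overline{\bz[j]}\bw[j]$ and norm $\|\cdot\|$. For a set $S$, we write $\delta_S$ for the function equal to $0$ on $S$ and $+\infty$ elsewhere, and $P_S$ for the possibly multivalued projection onto $S$. The subspace of vectors supported in an index set $J$ is $X_J$. Finally, $\prox_g(\by)=\argmin_\bx\{\frac12\|\bx-\by\|^2+g(\bx)\}$.

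\subsection{Phase Retrieval}
Let $A\in\CC^{m\times n}$ be injective on $\RR^n$. We observe $\bc=|A\bx_0|+\beps$, where $\bx_0\in\RR^n$ is the signal and $\beps$ is noise. Except in Section \ref{sec:zeros}, the entries of $\bc$ are positive. With $Z_\bc=\{\bz\in\CC^m:|\bz|=\bc\}$, we consider
\begin{equation}\label{eq:main}
\min_{\bx\in\RR^n,\ \bz\in Z_\bc}\Big\{\Psi(\bx,\bz)\equiv\frac12\|A\bx-\bz\|^2+g(\bx)\Big\}.
\end{equation}
If $A$ is the unitary discrete Fourier transform (DFT), this is the problem of \cite{PBES}, written in the frequency domain and with $\bc$ rescaled by $1/\sqrt n$. Other choices of $A$ cover oversampled, multidimensional, masked and short-time transforms. Complex signals are covered by stacking real and imaginary parts.

Throughout, the prior $g:\RR^n\to\RR\cup\{+\infty\}$ is proper, lower semicontinuous and bounded below by an affine function. The last condition is automatic if $g$ is convex or nonnegative.

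\begin{definition}[Piecewise linear-quadratic prior]
The prior is \emph{piecewise linear-quadratic} (PLQ) if $g=\min_i\,(g_i+\delta_{P_i})$ for finitely many closed polyhedra $P_i$ and polynomials $g_i$ of degree at most two.
\end{definition}

Neither convexity nor continuity is required. Examples are $\lambda\|\bx\|_1$, $\lambda\|\bx\|_0$, anisotropic total variation, the constraint $\|\bx\|_0\le K$, support, positivity and box constraints, and sums of these. As in \cite{PBES}, we call the Fienup method AM L1 when $g=\lambda\|\cdot\|_1$ and AM L0 when $g$ is the indicator of the $K$-sparse vectors, possibly with a support constraint added.

\subsection{Prior Convergence Results}
Noll and Rondepierre \cite{NR} proved convergence of error reduction for subanalytic prior sets near an exact solution, at a rate $O(k^{-\rho})$. The work closest to ours, besides \cite{PBES}, is that of Noll \cite{Noll}, who extended this analysis to inconsistent data. It requires a H\"older regularity condition, which holds for instance when the limiting gap is smaller than the reach of one of the sets. For the sparsity constraint, it gives convergence of the estimates provided that the limit involves no tie. Zhu and Li \cite{ZhuLi} assume a three-point property for one set and a Lipschitz property for the projection onto the other. Adding proximal terms to both steps gives convergence for nonconvex priors \cite{ABRS}, but changes the algorithm.

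Linear rates are known locally, under transversality \cite{DIL} or metric subregularity \cite{LTT,TSLV}, and for random Gaussian matrices with a good initialization \cite{NJS,Wald}. In semi-algebraic problems, regularity is also known to hold after a generic translation of a set \cite{DIL} or a generic linear tilt of the objective \cite{DIL2}. A perturbation of $\bc$ is of neither kind. It acts only through $|A\bx|$, and it can leave the fixed points non-isolated, as the global phase of a complex signal shows.

\subsection{Tools from Tame Geometry}
We fix an o-minimal structure on the real field and call its sets and functions \emph{definable}. The reader may substitute ``semi-algebraic'', which includes all PLQ priors. Larger structures also contain the $\ell_p$ and logarithmic penalties. We use the following standard facts \cite{vdD,vdDM}.

\begin{itemize}
\item[(T1)] Sets described by first-order formulas in definable data are definable. A definable subset of $\RR$ is a finite union of points and intervals. A definable subset of $\RR^d$ has either nonempty interior or dimension less than $d$.
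\item[(T2)] After removing finitely many points from its domain, a definable function of one variable is $C^1$ and monotone on each remaining interval. It therefore has one-sided limits in $[-\infty,+\infty]$, and a bounded definable curve $\gamma$ satisfies $\int\|\dot\gamma\|<\infty$.
\item[(T3)] A definable family of nonempty sets has a definable selection.
\item[(T4)] Let $U\subseteq\RR^d$ be nonempty, open and definable. A definable map on $U$ is $C^1$ on some bounded open box in $U$. If $\tau:U\to(0,\infty)$ is definable and $h$ is a definable map on $\{(\bc,t):\bc\in U,\ 0<t<\tau(\bc)\}$, then there are a bounded open box $U'\subseteq U$ and $\tau'>0$ such that, on $U'\times(0,\tau')$, the map $h$ is $C^1$ and each entry of its Jacobian has constant sign.
\end{itemize}
The second part of (T4) follows from cell decomposition, by taking the lowest cell above an open cell of $U$. The next lemma is a standard consequence, which we prove for completeness.

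\begin{lemma}\label{lem:tame}
In (T4), suppose that $h(\bc,\cdot)$ is bounded for each $\bc$. Then $U'$ and $\tau'$ can be chosen so that, for some $\bc\in U'$, the derivative $\partial_\bc h(\bc,t)$ stays bounded as $t\downarrow0$.
\end{lemma}
\begin{pf}
The function $\bc\mapsto\sup_t\|h(\bc,t)\|$ is continuous on some box, so after shrinking $U$ we may assume that $h$ is bounded. Take $U'$ and $\tau'$ from (T4), and let $D(\bc,t)$ be an entry of $\partial_\bc h$. It has constant sign. Integrating first in the corresponding coordinate shows that $\int_{U'}|D(\bc,t)|\,d\bc$ is bounded independently of $t$. By (T2), the integrand has a limit in $[0,\infty]$ as $t\downarrow0$. By Fatou's lemma, this limit is finite for almost every $\bc$.
\end{pf}

\begin{definition}[Generic magnitudes]
Fix a linear subspace $L\subseteq\RR^m$ that contains $|A\bx|$ for every $\bx\in\RR^n$, and let $\Omega=L\cap(0,\infty)^m$. A property holds for \emph{generic} $\bc$ if it holds for all $\bc\in\Omega\setminus E$, where $E$ is definable and $\dim E<\dim L$.
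\end{definition}

Such a set $E$ is nowhere dense and has measure zero in $L$. In the semi-algebraic case it lies in an algebraic hypersurface of $L$. One can always take $L=\RR^m$. For the DFT one can also take the symmetric vectors, so that symmetrized data are covered as well.

\section{Fienup, Phase Residuals and Error Bounds}\label{sec:bounds}

\subsection{Alternating Minimization Algorithm}
Put $f(\bx)=\frac12\|A\bx\|^2+g(\bx)$ and
\[
\phi(\bz)=\min_{\bx\in\RR^n}\{f(\bx)-\langle\bz,A\bx\rangle\},\qquad
X(\bz)=\argmin_{\bx\in\RR^n}\{f(\bx)-\langle\bz,A\bx\rangle\}.
\]
Since $f$ is lower semicontinuous and grows at least quadratically, $X(\bz)$ is nonempty. The function $\phi$ is finite and concave, hence continuous. It follows that $X$ is locally bounded and has a closed graph. Alternating minimization for (\ref{eq:main}) reads as follows.

\bigskip
\fbox{\parbox{10cm}{{\bf Alternating Minimization (Fienup)}\\
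{\bf Initialization.} $\bx^0\in\RR^n$.\\
{\bf General Step.} For $k\in\NN$,
\[
\bz^{k+1}\in P_{Z_\bc}(A\bx^k),\qquad \bx^{k+1}\in X(\bz^{k+1}).
\]}}
\bigskip

Any sequence obeying these inclusions is called a \emph{Fienup sequence}. For $k\ge1$, the pair $s^k=(\bx^k,\bz^k)$ lies in the compact set of \emph{states}
\[
S_\bc=\{(\bx,\bz):\bz\in Z_\bc,\ \bx\in X(\bz)\},
\]
on which $\Psi=\phi(\bz)+\frac12\|\bc\|^2$. With a state $s=(\bx,\bz)$ we associate its value $\phi(s)=\phi(\bz)$ and
\[
\br(s)=|A\bx|,\qquad \bu(s)=\bz/\bc,\qquad e(s)=\|A\bx-\br(s)\odot\bu(s)\|.
\]
The \emph{phase residual} $e(s)$ vanishes exactly when $\bz\in P_{Z_\bc}(A\bx)$. We then call $s$ a \emph{fixed point}. Along a Fienup sequence we write $\phi_k,\br^k,\bu^k,e_k$ for these quantities at $s^k$, and we set $\Delta_k=\phi_k-\phi_{k+1}$. The projection step says that
\begin{equation}\label{eq:polar}
A\bx^k=\br^k\odot\bu^{k+1}.
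\end{equation}
Unless stated otherwise, constants depend only on $A$, $g$ and $\bc$.

The first estimate below is an entrywise form of the three-point identity for spheres; compare \cite{ZhuLi}.

\begin{lemma}\label{lem:descent}
There is $\kappa>0$ such that, for every Fienup sequence and every $k\ge1$,
\begin{align}
\Delta_k&\ge\kappa e_k^2,\label{eq:descent}\\
\|A(\bx^{k+1}-\bx^k)\|&\le e_{k+1}+\|\br^{k+1}-\br^k\|.\label{eq:step}
\end{align}
If $g$ is convex, then also
\begin{equation}\label{eq:convex}
\Delta_k\ge\tfrac12\|A(\bx^{k+1}-\bx^k)\|^2.
\end{equation}
\end{lemma}
\begin{pf}
Let $\ell(\bx)=f(\bx)-\langle\bz^{k+1},A\bx\rangle$, so that $\phi_{k+1}=\min\ell$. By (\ref{eq:polar}),
\[
\Delta_k\ge\phi_k-\ell(\bx^k)=\langle\bz^{k+1}-\bz^k,A\bx^k\rangle
=\frac12\sum_j\bc[j]\,\br^k[j]\,|\bu^{k+1}[j]-\bu^k[j]|^2,
\]
while $e_k^2=\sum_j\br^k[j]^2|\bu^{k+1}[j]-\bu^k[j]|^2$. This gives (\ref{eq:descent}) with $\kappa=\min_j\bc[j]/(2R)$, where $R>0$ bounds the entries of $\br$ on $S_\bc$. Next, (\ref{eq:step}) follows from
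\[
A\bx^{k+1}-A\bx^k=(A\bx^{k+1}-\br^{k+1}\odot\bu^{k+1})+(\br^{k+1}-\br^k)\odot\bu^{k+1}.
\]
If $g$ is convex, then $\ell-\frac12\|A\cdot\|^2$ is convex. Since $\bx^{k+1}$ minimizes $\ell$, we get $\phi_k\ge\ell(\bx^k)\ge\phi_{k+1}+\frac12\|A(\bx^{k+1}-\bx^k)\|^2$.
\end{pf}

In particular $e_k\to0$, and every accumulation point of $\{s^k\}$ is a fixed point. The sets
\[
V_\bc=\{\phi(s):s\in S_\bc,\ e(s)=0\},\qquad Q_\bc=\{(\phi(s),\br(s)):s\in S_\bc,\ e(s)=0\}
\]
are therefore nonempty and compact.

\subsection{Control of the Phases}
The following envelope estimate describes how the value changes when the state and the data both move. It requires no regularity of $g$.

\begin{lemma}\label{lem:envelope}
Let $\bc(t)$ have positive entries and let $s(t)=(\bx(t),\bz(t))\in S_{\bc(t)}$. At every $t$ where $\bc$, $\bz$ and $\phi(\bz)$ are differentiable,
\[
\Big|\frac{d}{dt}\phi(\bz)+\langle\dot\bc,\br(s)\rangle\Big|\le e(s)\,\|\dot\bz\|.
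\]
\end{lemma}
\begin{pf}
The function $t'\mapsto f(\bx(t))-\langle\bz(t'),A\bx(t)\rangle-\phi(\bz(t'))$ is nonnegative and vanishes at $t'=t$. Hence $\frac{d}{dt}\phi(\bz)=-\langle\dot\bz,A\bx\rangle$. Differentiating $|\bz[j]|^2=\bc[j]^2$ gives $\langle\dot\bz,\br\odot\bu\rangle=\langle\dot\bc,\br\rangle$. The claim follows from the Cauchy--Schwarz inequality.
\end{pf}

We first apply this with $\bc$ fixed. The argument is Kurdyka's \cite{Kurdyka}; uniform length bounds of this type for the gradient method are due to Josz \cite{Josz}.

\begin{lemma}\label{lem:length}
Let $g$ be definable. For every positive $\bc$, the set $V_\bc$ is finite, and there is $\Lambda$ such that every Fienup sequence satisfies $\sum_{k\ge1}\sqrt{\Delta_k}\le\Lambda$.
\end{lemma}
\begin{pf}
Since $Z_\bc$ is compact and connected, $\phi(Z_\bc)$ is an interval $[a,b]$. We may assume $a<b$. For $t\in[a,b]$ let
\[
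\eta(t)=\min\{e(s):s\in S_\bc,\ \phi(s)=t\},
\]
and let $(\bx(t),\bz(t))$ be a definable choice of minimizer. By (T2) and Lemma \ref{lem:envelope}, $1\le\eta(t)\|\dot\bz(t)\|$ for all but finitely many $t$. Thus $V_\bc=\eta^{-1}(0)$ is finite, and $M=\int_a^bdt/\eta(t)<\infty$.

Choose a finite set $T\subset[a,b]$ such that $\eta$ is positive and monotone on each component of $[a,b]\setminus T$. The intervals $I_k=[\phi_{k+1},\phi_k]$ have disjoint interiors. At most $2|T|$ of those with $\Delta_k>0$ meet $T$, and each has $\sqrt{\Delta_k}\le\sqrt{b-a}$. On any other $I_k$ with $\Delta_k>0$, monotonicity and (\ref{eq:descent}) give
\[
\eta\le\max\{e_k,e_{k+1}\}\le N_k/\sqrt\kappa,\qquad N_k=\sqrt{\Delta_k}+\sqrt{\Delta_{k+1}}.
\]
Hence $M_k=\int_{I_k}dt/\eta(t)\ge\sqrt\kappa\,\Delta_k/N_k$, and so
\[
\sqrt{\Delta_k}\le\big(N_kM_k/\sqrt\kappa\big)^{1/2}\le N_k/4+M_k/\sqrt\kappa .
\]
Any partial sum $\Sigma=\sum_{k=1}^N\sqrt{\Delta_k}$ therefore satisfies $\Sigma\le\Sigma/2+(2|T|+\frac14)\sqrt{b-a}+M/\sqrt\kappa$.
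\end{pf}

\subsection{Control of the Magnitudes}
In view of (\ref{eq:step}), it remains to control the variation of $\br^k$. This is where genericity enters. In a generic member of a family of functions, derivatives in the parameters are dominated by derivatives in the variables. This principle is familiar in singularity theory, through Teissier's idealistic Bertini theorem \cite{Teissier} and the existence of Thom stratifications \cite{Loi}. We prove directly the nonsmooth form that we need.

\begin{lemma}\label{lem:generic}
Let $g$ be definable. For generic $\bc$ the following hold.
\begin{itemize}
\item[(a)] Two fixed points with the same value $\phi$ have the same magnitudes $\br$. In particular, $Q_\bc$ is finite.
\item[(b)] There is $C$ such that $\dist\big((\phi(s),\br(s)),Q_\bc\big)\le C\,e(s)$ for all $s\in S_\bc$.
\end{itemize}
\end{lemma}
\begin{pf}
The sets of $\bc\in\Omega$ where (a) or (b) fails are definable. By (T1), it suffices to show that neither contains a nonempty open subset $U$ of $L$. Gradients in $\bc$ are taken in $L$. Recall that $\br(s)$ always lies in $L$.

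Suppose that (a) fails on $U$. Choose definably two fixed points $s_1(\bc),s_2(\bc)$ with the same value $v(\bc)$ and different magnitudes. On some box, $v$ and the $\bz$-components of $s_1$ and $s_2$ are $C^1$. Lemma \ref{lem:envelope} with $e=0$ gives $\br(s_1)=-\nabla v=\br(s_2)$ there, a contradiction. Finiteness of $Q_\bc$ then follows from Lemma \ref{lem:length}.

Suppose that (b) fails on $U$. Write $d(s)$ for the distance in (b). It is bounded on $S_\bc$ and vanishes where $e=0$. For $\bc\in U$, the residual must therefore take arbitrarily small positive values on $S_\bc$. By (T1), it takes all values in an interval $(0,\tau(\bc))$, and we may take $\tau$ definable. For $0<t<\tau(\bc)$, choose definably a maximizer
\[
s(\bc,t)=(\bx(\bc,t),\bz(\bc,t))
\]
of $d$ over the compact set $\{s\in S_\bc:e(s)=t\}$. It suffices to find one $\bc\in U$ with $d(s(\bc,t))=O(t)$ as $t\downarrow0$, since (b) then holds at that $\bc$.

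Let $\Phi(\bc,t)=\phi(\bz(\bc,t))$. By (T2), $s(\bc,t)$ has a limit $s_0(\bc)\in S_\bc$ as $t\downarrow0$. This limit is a fixed point; call its value $v(\bc)$. For fixed $\bc$ and small $t$, Lemma \ref{lem:envelope} gives $|\partial_t\Phi|\le t\|\partial_t\bz\|$, so that
\[
|\Phi(\bc,t)-v(\bc)|\le t\int_0^t\|\partial_t\bz(\bc,t')\|\,dt'.
\]
The integral is finite by (T2). Hence the definable function $G(\bc,t)=(\Phi(\bc,t)-v(\bc))/t$ is bounded in $t$ for each $\bc$.

Apply Lemma \ref{lem:tame} to $h=(\bz,G,v)$. We obtain a box $U'\times(0,\tau')$ on which $h$ is $C^1$, and a point $\bc\in U'$ at which $\partial_\bc\bz$ and $\nabla_\bc G$ stay bounded as $t\downarrow0$. At this point, Lemma \ref{lem:envelope} along lines in $L$ gives
\[
\|\nabla_\bc\Phi+\br(s(\bc,t))\|\le t\,\|\partial_\bc\bz\|=O(t).
\]
On the other hand, $\Phi=v+tG$ gives $\nabla_\bc\Phi=\nabla v+O(t)$. Thus
\[
\big(\Phi(\bc,t),\br(s(\bc,t))\big)=(v(\bc),-\nabla v(\bc))+O(t).
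\]
Letting $t\downarrow0$ shows that $(v(\bc),-\nabla v(\bc))=(\phi(s_0(\bc)),\br(s_0(\bc)))\in Q_\bc$. Hence $d(s(\bc,t))=O(t)$, as required.
\end{pf}

\subsection{A Quadratic Error Bound}
Once the magnitudes are known, the fixed point equations of a PLQ prior become piecewise linear. We can then argue as in the theory of error bounds for piecewise quadratic functions; see \cite{LiPong}.

\begin{lemma}\label{lem:plq}
Let $g$ be PLQ and let $\bc$ satisfy (a) and (b) of Lemma \ref{lem:generic}. Then there is $C$ such that $\dist(\phi(s),V_\bc)\le C\,e(s)^2$ for all $s\in S_\bc$.
\end{lemma}
\begin{pf}
Otherwise there are states $s_l$ with $\dist(\phi(s_l),V_\bc)>l\,e(s_l)^2$, and then $0<e(s_l)\to0$. We write $s_l=(\bx,\bz)$, drop the index, and let $O(\cdot)$ refer to $l\to\infty$. By Lemma \ref{lem:generic}, along a subsequence there is a single $(v,\brho)\in Q_\bc$ with $\phi=v+O(e)$ and $\br=\brho+O(e)$.

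Write $f=\min_i(f_i+\delta_{P_i})$, where each $f_i$ has degree at most two. Along a further subsequence, there are one index $i$ and one face of $P_i$ such that $f(\bx)=f_i(\bx)$ and $\bx$ lies in the relative interior of that face. Let $H$ be the affine hull of the face. Since $f\le f_i$ on $P_i$, the point $\bx$ minimizes $f_i-\langle\bz,A\cdot\rangle$ on the face. Therefore
\begin{equation}\label{eq:lin1}
\bx\in H,\qquad\langle\nabla f_i(\bx),\bh\rangle=\langle\bz,A\bh\rangle\quad\text{for all }\bh\in H-H.
\end{equation}
Let $J=\{j:\brho[j]>0\}$, and put $\mu_j=\bc[j]/\brho[j]$ for $j\in J$. Since $A\bx=\brho\odot\bu+O(e)$, the equations
\begin{equation}\label{eq:lin2}
\bz[j]=\mu_j(A\bx)[j]\quad(j\in J),\qquad(A\bx)[j]=0\quad(j\notin J)
\end{equation}
hold up to errors $O(e)$.

Together, (\ref{eq:lin1}) and (\ref{eq:lin2}) form a system of real affine equations on $\RR^n\times\CC^m$ that does not depend on $l$. It has approximate solutions with error tending to zero, so it is solvable. By linear algebra, it has a solution $(\tilde\bx,\tilde\bz)$ within $O(e)$ of $(\bx,\bz)$. Eliminating $\tilde\bz$ shows that $\tilde\bx$ is a critical point of
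\[
p(\by)=f_i(\by)-\frac12\sum_{j\in J}\mu_j|(A\by)[j]|^2
\]
on the affine space $\{\by\in H:(A\by)[j]=0\text{ for }j\notin J\}$. The critical set of a quadratic is affine, and the quadratic is constant on it. Thus $p(\tilde\bx)=p^*$ does not depend on $l$. Using (\ref{eq:lin1}) at $(\bx,\bz)$ and completing the square, we get
\begin{align*}
\phi(\bz)&=f_i(\tilde\bx)-\langle\bz,A\tilde\bx\rangle+O(e^2)\\
&=p^*-\sum_{j\in J}\frac{\bc[j]^2}{2\mu_j}+\sum_{j\in J}\frac{\mu_j}{2}\Big|(A\tilde\bx)[j]-\frac{\bz[j]}{\mu_j}\Big|^2+O(e^2).
\end{align*}
The last sum is $O(e^2)$. Hence $\phi(\bz)$ is a constant plus $O(e^2)$, and the constant must be $v$. This contradicts the choice of $s_l$.
\end{pf}

\section{Consequences and Extensions}\label{sec:convergence}

\subsection{Convergence Analysis}
We can now state the main result. As in \cite{PBES}, a feasible point $\bw^*=(\bx^*,\bz^*)$ is \emph{Fr\'echet critical} for (\ref{eq:main}) if $\Psi(\bw)\ge\Psi(\bw^*)-o(\|\bw-\bw^*\|)$ for feasible $\bw\to\bw^*$.

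\begin{theorem}\label{th:main}
Let $A$ be injective on $\RR^n$. Let $g$ be proper, lower semicontinuous, bounded below by an affine function, and definable (for example, semi-algebraic). For generic $\bc$ there are constants $C>0$ and $q\in(0,1)$ such that every Fienup sequence has the following properties.
\begin{itemize}
\item[(i)] $\sum_{k\ge1}\|\bx^{k+1}-\bx^k\|\le C$. In particular, $\bx^k$ converges to a point $\bx^*$. The magnitudes $|A\bx^*|$ belong to a finite set that does not depend on the sequence.
\item[(ii)] For every accumulation point $\bz^*$ of $\{\bz^k\}$, the pair $(\bx^*,\bz^*)$ is a fixed point and is Fr\'echet critical for (\ref{eq:main}). The entry $\bz^k[j]$ converges whenever $(A\bx^*)[j]\ne0$.
\item[(iii)] If $g$ is PLQ, then $\|\bx^k-\bx^*\|=O(q^k)$. Moreover, for every $\varepsilon\in(0,1)$, at most $C\log(2/\varepsilon)$ indices $k\ge1$ satisfy $\|\bx^{k+1}-\bx^k\|>\varepsilon$.
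\end{itemize}
\end{theorem}

The proof is in the Appendix. The constant hidden in $O(q^k)$ depends on the sequence, which may linger near a saddle point. The ratio $q$, the length bound and the bound on the number of long steps do not. The theorem does not assume that the problem is consistent, that fixed points are isolated, that the projections are unique, or that $A\bx^*$ has nonzero entries. Like the theorem of \cite{PBES}, it does not assert that the limit is a global minimizer.

For exceptional data, the only possible obstruction to convergence is an oscillation of the magnitudes, and convexity rules it out.

\begin{theorem}\label{th:all}
Let $A$ and $g$ be as in Theorem \ref{th:main}, and let $\bc$ be any positive vector.
\begin{itemize}
\item[(i)] The estimates $\bx^k$ of a Fienup sequence converge if and only if $|A\bx^k|$ converges. In that case Theorem \ref{th:main}(ii) holds.
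\item[(ii)] If $g$ is convex, there is $C$ such that every Fienup sequence satisfies $\sum_{k\ge1}\|\bx^{k+1}-\bx^k\|\le C$.
\end{itemize}
\end{theorem}

Part (ii) recovers the finite length statement of \cite{PBES}, for a general matrix and with a bound that is uniform in the initial point.

\subsection{Clipped Measurements}\label{sec:zeros}
In practice, negative noisy measurements are replaced by zero, so the law of $\bc$ may charge the boundary of the orthant. The results extend to this situation. For a nonempty index set $I$, let $A_I$ be the corresponding submatrix of rows of $A$.

\begin{corollary}\label{cor:clip}
Let $g$ be PLQ, and suppose that $g$ is convex or that $A_I$ is injective on $\RR^n$. For almost every $\bc$ that is positive on $I$ and zero elsewhere, every Fienup sequence converges and satisfies Theorem \ref{th:main}(iii).
\end{corollary}
\begin{pf}
The vectors $\bz^k$ vanish outside $I$. Keep $f$ unchanged, replace $A$ by $A_I$ in the pairing $\langle\bz,A\bx\rangle$ and in the definitions of $\br$ and $e$, and take $L=\RR^I$. Section \ref{sec:bounds} used injectivity only for the growth of $f$, so its lemmas remain valid. Inequality (\ref{eq:step}) now holds with $A_I$, and (\ref{eq:convex}) still holds with $A$. Under either hypothesis we obtain the step bound (\ref{eq:key}) of the Appendix, and the proof of (iii) applies unchanged.
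\end{pf}

In the experiments of \cite{PBES}, Gaussian noise is added to the squared magnitudes, which are then clipped at zero. In that model, with probability one, AM L1 converges linearly from every initial point.

\section{Examples and Counterexamples}\label{sec:examples}
In this section $A$ is the unitary DFT, $\hat\bx=A\bx$, and indices run from $0$ to $n-1$. Put $\gamma_j=(\bc[j]+\bc[n-j])/2$, with indices modulo $n$. If $\hat\bx$ has no zero entry, one iteration maps $\bx$ to a point of $\prox_g(\by)$, where $\by$ is the real signal with
\[
\hat\by[j]=\gamma_j\,\hat\bx[j]/|\hat\bx[j]|.
\]
For $n=5$ we identify a real signal with $(\hat\bx[0],\hat\bx[1],\hat\bx[2])\in\RR\times\CC^2$. Then $\|\bx\|^2=\hat\bx[0]^2+2|\hat\bx[1]|^2+2|\hat\bx[2]|^2$.

\subsection{Failure of Convergence}
The exceptional set in Theorem \ref{th:main}(i) cannot be removed, even for a PLQ prior and even when no tie ever occurs.

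\begin{example}[A union of two lines]\label{ex:lines}
Let $n=5$, $\bc=(1,\dots,1)$ and $g=\delta_{D_1\cup D_2}$, where
\[
D_1=\{(1,\,2+i\alpha,\,3+2i\alpha):\alpha\in\RR\},\qquad D_2=\{(1,\,3+2i\alpha,\,2+i\alpha):\alpha\in\RR\}.
\]
For $\by=(1,{\rm e}^{i\theta_1},{\rm e}^{i\theta_2})$ we have
\[
\tfrac12\dist(\by,D_1)^2=15-4\cos\theta_1-6\cos\theta_2-\tfrac15(\sin\theta_1+2\sin\theta_2)^2,
\]
and the same formula with $\theta_1$ and $\theta_2$ exchanged holds for $D_2$. Subtracting,
\[
\tfrac12\dist(\by,D_1)^2-\tfrac12\dist(\by,D_2)^2=(\cos\theta_1-\cos\theta_2)\big(2-\tfrac35(\cos\theta_1+\cos\theta_2)\big).
\]
Let $\bx\in D_1$ have parameter $\alpha>0$. Its phases satisfy $\tan\theta_1=\alpha/2$ and $\tan\theta_2=2\alpha/3$, so $0<\theta_1<\theta_2<\pi/2$ and the difference above is positive. The next iterate is therefore unique and lies on $D_2$, with parameter
\[
\alpha^+=(2\sin\theta_1+\sin\theta_2)/5\in(0,\alpha/3].
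\]
By symmetry, the iterates alternate between the two lines forever. They accumulate at both $(1,2,3)$ and $(1,3,2)$.
\end{example}

For AM L0, the exceptional set is nonempty for a simpler reason.

\begin{example}[Ties in AM L0]\label{ex:ties}
Let $n=5$, $K=3$ and $\bc=|\hat\by|$, where $\by=(3,1,1,1,1)$ in the time domain. The signals $\by$, $(3,1,0,0,1)$ and $(3,0,1,1,0)$ all have positive DFTs. The last two are both best $3$-sparse approximations of $\by$, so a Fienup sequence may alternate between them.
\end{example}

Definability cannot be dropped either. Spiral counterexamples to the convergence of alternating projections appear in \cite{BN}, and Noll \cite{Noll} gave one for error reduction with an irregular prior set. In the following variant the prior set is convex, and convergence fails for an open set of data.

\begin{example}[A compact convex prior set]\label{ex:spiral}
Let $n=5$ and $g=\delta_D$, where $D$ is the closed convex hull of the points
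\[
\ba^l=\big(1-2/l,\ {\rm e}^{i\log l},\ {\rm e}^{i/\log l}\big),\qquad l\ge3.
\]
Let $\bc$ belong to the nonempty open set defined by $\gamma_2>1$ and $2|\gamma_0-1-\gamma_1|<\gamma_1-1$. These conditions imply $\gamma_0,\gamma_1>1$. We claim that one iteration maps $\ba^k$ to $\ba^{k+1}$ for all large $k$. Starting from such an $\ba^k$ then gives a Fienup sequence that accumulates on a whole circle.

Let $\by$ be the signal obtained by imposing the magnitudes on $\ba^k$. We must show that $T=\langle\by-\ba^{k+1},\ba^l-\ba^{k+1}\rangle\le0$ for all $l\ge3$. With $d_j(k,l)=|\hat\ba^k[j]-\hat\ba^l[j]|$,
\[
T=\Big(\gamma_0-1+\frac2{k+1}\Big)\Big(\frac2{k+1}-\frac2l\Big)+\sum_{j=1}^2\Big[\gamma_j\big(d_j(k,k+1)^2-d_j(k,l)^2\big)+d_j(k+1,l)^2\Big].
\]
Suppose that $T>0$ along a sequence of pairs $(k,l)$ with $k\to\infty$. Put $p=l-k-1$, which is nonzero. After passing to a subsequence, either $p$ is constant or $|p|\to\infty$.

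If $p$ is constant, then
\[
k^2T\to-(\gamma_1-1)p^2+2(\gamma_0-1-\gamma_1)p<0,
\]
a contradiction. If $|p|\to\infty$, put $d^2=d_1(k,l)^2+d_2(k,l)^2$. When $k/2\le l\le2k$, we have $d\ge|l-k|/(\pi k)$ and $|\frac1{k+1}-\frac1l|\le2|p|/k^2$. For all other $l$, the second phase shows that $d$ is at least a positive constant times $(\log k)^{-2}$, while $\frac1{k+1}-\frac1l\le\frac1k$. In both cases $1/k=o(d)$, and the positive part of $\frac1{k+1}-\frac1l$ is $o(d^2)$. Since $d_j(k,k+1)=O(1/k)$, we get
\[
T\le-(\min\{\gamma_1,\gamma_2\}-1)\,d^2+o(d^2)<0,
\]
again a contradiction.
\end{example}

\subsection{Failure of the Linear Rate}
For the standard priors, exceptional data can make the convergence sublinear, and tuning the regularization parameter does not replace genericity of $\bc$. In the next example, signals are written in the time domain.

\begin{example}[Noiseless data]\label{ex:slow}
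Let $n=3$, $\bx_0=(1,1,0)$ and $\bc=|\hat\bx_0|$. Consider $\bx=(\alpha+\beta,\alpha-\beta,0)$ with $0<\beta<\alpha$. Then $\sqrt3\,\hat\bx[1]={\rm e}^{-i\pi/3}(\alpha+i\sqrt3\beta)$. With $\theta=\arg(\alpha+i\sqrt3\beta)\in(0,\pi/3)$, imposing the magnitudes gives
\[
\by=\big(\alpha^++\beta^+,\ \alpha^+-\beta^+,\ \tfrac23(1-\cos\theta)\big),\qquad\alpha^+=\frac{2+\cos\theta}3,\quad\beta^+=\frac{\sin\theta}{\sqrt3}.
\]
The first two entries lie in $(\frac13,\frac43)$ and the third lies in $(0,\frac13)$. Hence error reduction with support $\{0,1\}$ and AM L0 with $K=2$ both set the third entry to zero. The new angle satisfies
\[
\tan\theta^+=\frac{3\sin\theta}{2+\cos\theta}<\tan\theta,\qquad\theta^+=\theta-\theta^3/3+O(\theta^5).
\]
Thus $\theta_k\downarrow0$ and $\theta_{k+1}^{-2}-\theta_k^{-2}\to2/3$, which gives $\|\bx^k-\bx_0\|\sim k^{-1/2}$.

For AM L1, take $n=6$, the noiseless data of $(4,2,0,2,4,0)$, and $g=\lambda\|\cdot\|_1+\delta_{X_J}$ with $J=\{0,1,3,4\}$ and any $\lambda\in[0,1]$. Write $\bx[l]=\bp[l]+(-1)^l\bq[l]$, where $\bp$ and $\bq$ have period $3$. The even frequencies of $\bx$ are those of $\bp$, and the odd ones are those of $\bq$. The magnitudes are therefore imposed on $\bp$ and $\bq$ separately, and they are those of $(3,3,0)$ and $(1,1,0)$. Start from $\bp=(3-\lambda,3-\lambda,0)$ and $\bq=(\alpha+\beta,\alpha-\beta,0)$. After the magnitudes are imposed, all entries in $J$ exceed $3-\frac43>\lambda$, so soft thresholding just subtracts $\lambda$ from them. Consequently $\bp$ is unchanged and $\bq$ follows the iteration above. The error is of exact order $k^{-1/2}$ for every such $\lambda$.
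\end{example}

Finally, Theorem \ref{th:main}(iii) does not extend to convex polynomial priors.

\begin{example}[A quartic prior]\label{ex:quartic}
Let $n=3$ and $g(\bx)=\frac12(\Im\,\hat\bx[1])^4$, and let $\bc$ be any positive vector. If $\hat\bx[0]>0$ and $\hat\bx[1]$ has argument $\theta\in(0,\pi/2)$, then the next iterate has coefficients $\gamma_0$ and $\gamma_1\cos\theta+i\beta$, where $\beta+\beta^3=\gamma_1\sin\theta$. Thus $\tan\theta^+=\tan\theta/(1+\beta^2)$. It follows that $\beta_k\to0$ and $\beta_{k+1}/\beta_k\to1$. Since $\|\bx^k-\bx^*\|\ge\beta_k$, the convergence is not linear.
\end{example}

\section{Conclusion}
For generic magnitudes, Fienup methods converge for every definable prior, and they converge linearly for every piecewise linear-quadratic prior. Both statements hold from any initial point and need no convexity. The examples show that each statement becomes false if genericity or the assumption on the prior is removed.

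Our constants are not explicit. Noiseless magnitudes usually lie in a lower dimensional set, and for them we can only guarantee Theorem \ref{th:all}. We also leave one specific question open. Example \ref{ex:lines} has no ties but does not use the $\ell_0$ prior, while Example \ref{ex:ties} uses that prior but relies on a tie. We do not know whether AM L0 with Fourier measurements can fail to converge, for exceptional data, along a sequence in which every projection is unique.

\appendix[Proof of Theorems \ref{th:main} and \ref{th:all}]

\noindent\textbf{Proof of Theorem \ref{th:main}(i):}
Let $\bc$ satisfy the conclusions of Lemma \ref{lem:generic}. By part (a), there is $C_0$ such that $\|\brho-\brho'\|\le C_0|v-v'|$ for all $(v,\brho)$ and $(v',\brho')$ in the finite set $Q_\bc$. By part (b), for $k\ge1$ there is $(v_k,\brho^k)\in Q_\bc$ within distance $C_1e_k$ of $(\phi_k,\br^k)$. Hence
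\[
\|\br^{k+1}-\br^k\|\le C_1(e_k+e_{k+1})+C_0|v_k-v_{k+1}|\le C_1(1+C_0)(e_k+e_{k+1})+C_0\Delta_k .
\]
Let $[a,b]=\phi(Z_\bc)$, so that $\Delta_k\le\sqrt{b-a}\,\sqrt{\Delta_k}$. By (\ref{eq:descent}), (\ref{eq:step}) and the injectivity of $A$, there is $C_2>0$ with
\begin{equation}\label{eq:key}
\|\bx^{k+1}-\bx^k\|\le C_2\big(\sqrt{\Delta_k}+\sqrt{\Delta_{k+1}}\big),\qquad k\ge1.
\end{equation}
By Lemma \ref{lem:length}, the length is at most $2C_2\Lambda$, so $\bx^k$ converges to some $\bx^*$. Since accumulation points of $\{s^k\}$ are fixed points, $|A\bx^*|$ is the second component of an element of $Q_\bc$.

\medskip
\noindent\textbf{Proof of Theorem \ref{th:main}(ii):}
We use only the convergence of $\bx^k$. The pair $(\bx^*,\bz^*)$ is an accumulation point of $\{s^k\}$, hence a fixed point. Thus $\bx^*$ minimizes $\Psi(\cdot,\bz^*)$, and $\bz^*$ minimizes $\Psi(\bx^*,\cdot)$ on $Z_\bc$. For feasible $(\bx,\bz)$,
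\begin{align*}
\Psi(\bx,\bz)&=\Psi(\bx,\bz^*)+\Psi(\bx^*,\bz)-\Psi(\bx^*,\bz^*)-\langle A(\bx-\bx^*),\bz-\bz^*\rangle\\
&\ge\Psi(\bx^*,\bz^*)-\|A(\bx-\bx^*)\|\,\|\bz-\bz^*\|,
\end{align*}
which gives Fr\'echet criticality. If $(A\bx^*)[j]\neq0$, then $\bz^k[j]$ converges by (\ref{eq:polar}).

\medskip
\noindent\textbf{Proof of Theorem \ref{th:main}(iii):}
By Lemma \ref{lem:plq} and (\ref{eq:descent}), there is $C_3>1$ such that
\begin{equation}\label{eq:pl}
\dist(\phi_k,V_\bc)\le C_3\Delta_k,\qquad k\ge1.
\end{equation}
The values $\phi_k$ decrease to some $v^*\in V_\bc$. Since $V_\bc$ is finite, $v^*$ is the element of $V_\bc$ nearest to $\phi_k$ for all large $k$. Then (\ref{eq:pl}) gives
\[
\phi_{k+1}-v^*\le q^2(\phi_k-v^*),\qquad q=\sqrt{1-1/C_3}.
\]
Hence $\sqrt{\Delta_k}=O(q^k)$, and summing (\ref{eq:key}) gives $\|\bx^k-\bx^*\|=O(q^k)$.

To count the long steps, put $\omega=\varepsilon^2/(4C_2^2)$. By (\ref{eq:key}), a step longer than $\varepsilon$ requires $\Delta_k>\omega$ or $\Delta_{k+1}>\omega$. It therefore suffices to fix $v\in V_\bc$ and count the indices $k$ for which $\Delta_k>\omega$ and $v$ is nearest to $\phi_k$. The sequence $t_k=\phi_k-v$ is nonincreasing and satisfies $|t_k|\le b-a$. At the indices in question, (\ref{eq:pl}) gives $t_{k+1}\le t_k-|t_k|/C_3$. There are three cases.
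\begin{itemize}
\item If $t_{k+1}\ge0$, then $t_k>\omega$ and $t_{k+1}\le(1-1/C_3)t_k$.
\item If $t_k<0$, then $|t_{k+1}|>\omega$ and $|t_{k+1}|\ge(1+1/C_3)|t_k|$.
\item The case $t_k\ge0>t_{k+1}$ occurs at most once.
\end{itemize}
Each of the first two cases occurs at most a constant times $\log(2+(b-a)/\omega)$ times. Summing over the finite set $V_\bc$ completes the proof. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:all}:}
If $\bx^k$ converges, so does $|A\bx^k|$. Conversely, suppose that $\br^k\to\brho$. If $\brho[j]=0$, then $(A\bx^k)[j]\to0$. If $\brho[j]>0$, then (\ref{eq:polar}) gives $|\bu^{k+1}[j]-\bu^k[j]|\le2e_k/\brho[j]$ for large $k$. This is summable by (\ref{eq:descent}) and Lemma \ref{lem:length}, so $(A\bx^k)[j]$ converges in this case too. Since $A$ is injective, $\bx^k$ converges, and the proof of Theorem \ref{th:main}(ii) applies. Part (ii) follows from (\ref{eq:convex}), Lemma \ref{lem:length} and the injectivity of $A$. \hfill$\Box$

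\end{document}
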